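# Procurement with Many Budgets: Optimal Budget-Feasible Mechanisms for Multiple Buyers

Claude

*Autonomous unpublished manuscript*

## Abstract

We study procurement on a platform that serves $m$ buyers. Each buyer has her own budget and her own utility function, and pays only the sellers she hires. The sellers' costs are private. The goal is a truthful mechanism that maximizes the buyers' total utility. Constant ratios are known for one buyer, and for several buyers who agree on the value of every item. For buyers who disagree, we know of no earlier guarantee better than the $\Omega(1/m)$ obtained by serving one buyer at random.

We determine what is achievable. For additive utilities in large markets, the optimal ratio of universally truthful mechanisms is exactly $1-e^{-1/m}$. The optimal ratio of mechanisms that are truthful in expectation is exactly $1-1/e$, for every $m$.

We then drop the large market assumption and allow subadditive utilities. If each hire in the benchmark costs at most a $1-\delta$ fraction of the hiring buyer's budget, the optimal ratio in expectation is $\Theta(1/\min\{m,\,1+\log(1/\delta)\})$. For fixed $\delta$, this is a constant for any number of buyers. All our mechanisms satisfy every budget and individual rationality with probability one.

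## 1 Introduction

A crowdsourcing platform usually serves many requesters from one pool of workers. A translator may be worth a great deal to a requester with a small grant and little to a requester with a large one. The platform must decide who hires whom and at what wage. It does not know the workers' costs, and it cannot spend one requester's money on another requester's workers.

The case of one requester is the budget-feasible mechanism design problem of Singer [Sin10], and it is well understood. For additive utilities the optimal ratio is $1/2$ in general [CGL11, GJLZ19] and $1-1/e$ in large markets [AGN14]. A constant is achievable for all subadditive utilities [BCGL12, ABL+26]. Wu, Liu and Li [WLL18] studied several budgeted buyers and obtained a constant ratio when an item has the same value whoever buys it.

If costs were public, buyer-specific values would cause no difficulty: with additive utilities we would have a generalized assignment problem. With private costs, a truthful mechanism pays a seller according to the highest bid at which he would still be hired. One buyer may set that bid while another values the seller most. This raises the question: *is a constant ratio possible when buyers have different budgets and different values, and what is the best one?*

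We show that the answer depends on the notion of truthfulness, and we give tight bounds for both standard notions.

### 1.1 The Model

There is a set $S$ of $n$ sellers, and seller $i$ has one indivisible item with private cost $c_i\ge0$. Buyer $j\in\{1,\dots,m\}$ has a public budget $B_j>0$ and a public monotone utility function $F_j:2^S\to\mathbb R_+$ with $F_j(\emptyset)=0$. The function is *additive* if $F_j(X)=\sum_{i\in X}u_{ij}$. It is *subadditive* if $F_j(X\cup Y)\le F_j(X)+F_j(Y)$ for all $X,Y$.

A mechanism collects bids, gives the buyers disjoint sets $S_1,\dots,S_m$, and sets payments. A hired seller is paid by the buyer who hires him, and other sellers are paid nothing. For all bids, we require the following.

1. **Budget feasibility.** With probability one, each buyer $j$ pays at most $B_j$.
2. **Individual rationality.** With probability one, each hired seller is paid at least his bid.
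3. **Truthfulness.** The mechanism is *truthful in expectation* if bidding $c_i$ maximizes seller $i$'s expected profit, whatever the others bid. It is *universally truthful* if this holds for every fixing of its coins.

An assignment is *feasible* if $c(S_j):=\sum_{i\in S_j}c_i\le B_j$ for all $j$. Its utility is $\sum_jF_j(S_j)$. Let $\mathrm{OPT}(X)$ be the largest utility of a feasible assignment of sellers from $X$, and let $\mathrm{OPT}=\mathrm{OPT}(S)$. A mechanism has ratio $\alpha$ if its expected utility is at least $\alpha\cdot\mathrm{OPT}$.

For $\delta\in[0,1)$, let $\mathrm{OPT}_\delta$ be the optimum when buyer $j$ may only use sellers with $c_i\le(1-\delta)B_j$. She may still spend her whole budget. Thus $\mathrm{OPT}_0=\mathrm{OPT}$.

#### 1.1.1 The Large Market Assumption

For additive utilities, let $u_{\max}=\max_{i,j}u_{ij}$. A market is *$\theta$-large* if $u_{\max}\le\theta\cdot\mathrm{OPT}$. This is one of the two definitions in [AGN14]. The optimal ratio *in large markets* is the limit of the optimal ratio as $\theta\to0$ with $m$ fixed. The assumption is used only for the ratio; properties 1–3 hold on all inputs.

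### 1.2 Our Results

**Theorem 1.** *For additive utilities and every $m$, the optimal ratio of truthful-in-expectation mechanisms in large markets is $1-1/e$.*

**Theorem 2.** *Suppose utilities are additive and, for each seller $i$, the values $u_{i1},\dots,u_{im}$ include at most $k\le m$ distinct positive numbers. The optimal ratio of universally truthful mechanisms in large markets is $1-e^{-1/k}$. In particular, it is $1-e^{-1/m}$ for unrestricted values.*

Both mechanisms run in polynomial time. They come within $21\varepsilon$ of these ratios when $\theta\le\varepsilon^6/m^3$. The case $k=1$ covers common values with arbitrary restrictions on who may hire whom.

Our third result makes no large market assumption.

**Theorem 3.** *For subadditive utilities, any number of buyers and $\delta\in(0,1)$, there is a truthful-in-expectation mechanism with expected utility at least*
$$\frac{\mathrm{OPT}_\delta}{145+56\ln(1/\delta)}.$$
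*The optimal ratio against $\mathrm{OPT}_\delta$ is $\Theta(1/\min\{m,\,1+\log(1/\delta)\})$ for truthful-in-expectation mechanisms. For universally truthful mechanisms it is $\Theta(1/m)$. Both impossibility results hold for additive utilities.*

For example, if no seller costs more than half of any budget, the ratio against $\mathrm{OPT}$ is at least $1/184$. We have not optimized this constant, and we do not claim polynomial running time for Theorem 3.

### 1.3 Related Work

The closest work is that of Wu, Liu and Li [WLL18] and its continuation for crowdsensing [LFW+23]. There the buyers may also misreport their budgets. We take budgets to be public, so our results do not subsume theirs. Goel, Nikzad and Singla [GNS14] study heterogeneous tasks paid from a single budget. Logarithmic lower bounds are known for a single buyer when sellers hold several units [CC14]. See [LCLW24] for a survey.

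Our proofs use several known tools.

- The logarithmic allocation curve, its seller-by-seller analysis, and the one-buyer hard distribution are due to Anari, Goel and Nikzad [AGN14].
- We learn shadow prices as in the online algorithms of [BKS13, AD15].
- The sampling step in Appendix A follows Korula and Pál [KP09].
- Selection by a logarithmic potential, and the approximation of subadditive functions by self-bounding ones, come from the single-buyer work of Anagnostides et al. [ABL+26].

The main new ingredient is a payment rule under which one buyer obtains a seller at cost while another pays his information rent. The multi-buyer impossibility results are also new.

### 1.4 Roadmap

Section 2 gives the baseline, and Section 3 introduces offers and our payment rule. Section 4 turns any good offer into a mechanism, and Section 5 constructs the two optimal offers. Section 6 proves the matching impossibility results. Appendix A proves Theorem 3.

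## 2 A Simple $\Omega(1/m)$-Approximate Truthful Mechanism

For one subadditive buyer there is a universally truthful, individually rational, budget-feasible mechanism with a constant ratio [ABL+26]. Choose a buyer uniformly at random and run this mechanism for her alone. The sum of the buyers' stand-alone optima is at least $\mathrm{OPT}$, so the ratio is $\Omega(1/m)$.

It is tempting to do better by posting a price and giving each accepting seller to the buyer who values him most. However, a price that attracts expensive sellers may be too high for that buyer. Section 6 shows that this obstacle cannot be avoided under universal truthfulness.

## 3 Our Approach

Utilities are additive until Appendix A.

### 3.1 A Notion of an Offer

Give each buyer a *shadow price* $\lambda_j>0$ per unit of money. Consider one seller with values $u_1,\dots,u_m$. Buyer $j$'s *reservation price* for him is $p_j=u_j/\lambda_j$.

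**Definition 1.** An *offer* maps a bid $c$ to a random outcome. Either nobody hires the seller, or some buyer $J$ hires him at a price $P\in[c,p_J]$. The *surplus* of the outcome is $u_J-\lambda_JP\ge0$, and is $0$ if there is no hire. The offer is *$\alpha$-good* if it is truthful in expectation and
$$\mathbb E[\text{surplus}]\ \ge\ \alpha u_j-\lambda_jc\qquad\text{for all bids }c\text{ and all buyers }j.\tag{1}$$

The same offer must satisfy (1) for all buyers at once, even when their reservation prices are of very different sizes.

### 3.2 Payment Rule

Suppose bid $c$ is hired with probability $x(c)$, where $x$ is nonincreasing and vanishes for large $c$. By Myerson's lemma [Mye81], the expected payment
$$c\,x(c)+\int_c^\infty x(t)\,dt$$
makes this rule truthful in expectation. The integral is the seller's *rent*.

The lemma fixes only the expected payment, so we may choose who pays the rent and on which event. Suppose that, for some price $p$,
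$$\int_c^\infty x(t)\,dt=(p-c)\big(x(c)-h(c)\big),\qquad 0\le h(c)\le x(c).\tag{2}$$
Then we can hire at price $c$ with probability $h(c)$, and at price $p$ with probability $x(c)-h(c)$. The expected payment is exactly Myerson's.

We call the buyer who pays $p$ the *sponsor*. The hire at price $c$ may go to any buyer, chosen with full knowledge of the bids, because the seller does not care who hires him.

### 3.3 Example

Let $(u_1,\lambda_1)=(10,10)$ and $(u_2,\lambda_2)=(1,0.1)$, so $p_1=1$ and $p_2=10$. Let the bid be $0.3$. Buyer 1 should get this seller, but only buyer 2 can pay a price that would attract a seller of cost $5$.

The offer of Section 5.1 lets buyer 1 hire at price $0.3$ with probability about $0.62$. It lets buyer 2 hire at price $10$ with probability about $0.35$. Buyer 2 loses no surplus by doing so, and she pays the entire rent.

## 4 A Parameterized Class of Truthful Mechanisms

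For $X\subseteq S$, let $U^*(X)$ be the value of the linear program
$$\max\sum_{i\in X}\sum_ju_{ij}z_{ij}\quad\text{subject to}\quad\sum_jz_{ij}\le1,\quad\sum_{i\in X}c_iz_{ij}\le B_j,\quad z\ge0.$$
Write $U^*=U^*(S)$, so that $U^*\ge\mathrm{OPT}$. The mechanism has two parameters: a number $\varepsilon\in(0,1)$, and a rule that gives an $\alpha$-good offer for any values and shadow prices.

> **Mechanism Shadow-Price**
>
> 1. Put each seller in a sample $T$ independently with probability $\varepsilon$. Sampled sellers are never hired. Let $Z=2U^*(T)/\varepsilon$, and stop if $Z=0$.
> 2. Let $\eta=m\,u_{\max}/(\varepsilon^2Z)$ and $y^1=0\in\mathbb R^m$. List the $N$ unsampled sellers in uniformly random order $i_1,\dots,i_N$.
> 3. For $t=1,\dots,N$, as long as every buyer $j$ has spent at most $(1-\eta)B_j$:
>    - Make the offer to $i_t$ with shadow prices $\lambda_j=(y^t_j+\varepsilon^2/m)\,Z/B_j$.
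>    - Let $\ell_{tj}$ be buyer $j$'s payment in this step divided by $B_j$, and let $g_{tj}=\ell_{tj}-1/N$.
>    - Let $y^{t+1}$ be the projection of $y^t+g_t/\sqrt\eta$ onto $[0,1]^m$.

**Lemma 1.** *Shadow-Price is individually rational, budget feasible and truthful in expectation. If every offer is a random posted price, it is universally truthful.*

*Proof.* Whether a seller receives an offer, and which offer he receives, do not depend on his own bid. This gives both truthfulness claims. Individual rationality is part of Definition 1. A single payment by buyer $j$ is at most $u_{\max}/\lambda_j\le\eta B_j$, so the stopping rule protects every budget. ∎

To analyze the ratio we need a fact about random orders.

**Lemma 2.** *List numbers $z_1,\dots,z_N\in[0,h]$ with sum $s$ in uniformly random order. Let $\mu_t$ be the average of the numbers in positions $t,\dots,N$. Then $\sum_t\mathbb E|\mu_t-s/N|\le2\sqrt{hs}$.*

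*Proof.* The variable $\mu_t$ averages $r=N-t+1$ draws without replacement. Its mean is $s/N$, and its variance is at most $\frac1{rN}\sum_iz_i^2\le\frac{hs}{rN}$. Sum the standard deviations and use $\sum_{r\le N}r^{-1/2}\le2\sqrt N$. ∎

**Lemma 3.** *In a $\theta$-large market with $\theta\le\varepsilon^6/m^3$, Shadow-Price has expected utility at least $(\alpha-21\varepsilon)U^*$.*

*Proof.* Assume $U^*>0$. Let $z$ be an optimal solution of the linear program, and let $a^0_i=\sum_ju_{ij}z_{ij}\le u_{\max}$.

**The sample.** The sum $\sum_{i\in T}a_i^0$ has mean $\varepsilon U^*$ and variance at most $\varepsilon\theta(U^*)^2$. Call $T$ *good* if this sum is at least $\varepsilon U^*/2$. By Chebyshev's inequality, $T$ is good except with probability $4\theta/\varepsilon\le4\varepsilon$. For good $T$,
$$U^*\le Z\le2U^*/\varepsilon\qquad\text{and}\qquad m\sqrt\eta\le\varepsilon^2.\tag{3}$$

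Fix a good $T$. Let $A_0=\sum_{i\notin T}a_i^0$, and let $U$ be the mechanism's utility. We will show that
$$\mathbb E[U\mid T]\ge\alpha A_0-16\varepsilon U^*.\tag{4}$$
This proves the lemma, since $\mathbb E[A_0\mathbf 1_{T\text{ good}}]\ge(1-5\varepsilon)U^*$.

If $N<1/\eta$, then $A_0\le u_{\max}/\eta=\varepsilon^2Z/m\le2\varepsilon U^*$, and (4) is trivial. So assume $N\ge1/\eta$.

**Removing expensive pairs.** Set $z_{ij}$ to zero whenever $c_i>\eta B_j$. For each buyer the removed entries sum to at most $1/\eta$, so the lost value is at most $m\,u_{\max}/\eta=\varepsilon^2Z$. For the modified solution, define
$$a_i=\sum_ju_{ij}z_{ij},\qquad b_{ij}=c_iz_{ij}/B_j,\qquad A=\sum_{i\notin T}a_i.$$
Then $A\ge A_0-\varepsilon^2Z$, $\ b_{ij}\le\eta$, and $\sum_ib_{ij}\le1$.

**Summing the offer inequality.** Let $\tau$ be the number of offers made. The event $\{t\le\tau\}$ and the vector $y^t$ are determined by the first $t-1$ steps.

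Multiply (1) for seller $i=i_t$ by $z_{ij}$ and sum over $j$. Surplus is nonnegative and $\sum_jz_{ij}\le1$. So, given the history and $i_t$, the expected surplus in step $t$ is at least
$$\alpha a_{i_t}-Z\sum_j(y_j^t+\varepsilon^2/m)\,b_{i_tj}.$$
The utility gained in step $t$ is at least its surplus plus $Z\,y^t\cdot\ell_t$. Hence
$$\mathbb E[U]\ge\mathbb E\sum_{t\le\tau}\Big(\alpha a_{i_t}+Z\,y^t\cdot(\ell_t-b_{i_t})\Big)-\varepsilon^2Z.$$

Given the first $t-1$ steps, $i_t$ is uniform among the remaining sellers. Apply Lemma 2 to the numbers $a_i$ and, for each $j$, to the numbers $b_{ij}$. Since $y^t\in[0,1]^m$, we get
$$\mathbb E[U]\ge\mathbb E\Big[\frac{\alpha A\tau}{N}+Z\sum_{t\le\tau}y^t\cdot g_t\Big]-\varepsilon^2Z-2\sqrt\theta\,U^*-2mZ\sqrt\eta.\tag{5}$$

**The shadow prices.** The standard bound for projected gradient ascent with step size $1/\sqrt\eta$ [Zin03] says that, for every $y\in[0,1]^m$,
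$$\sum_{t\le\tau}(y-y^t)\cdot g_t\le\frac{\sqrt\eta}2\|y\|^2+\frac1{2\sqrt\eta}\sum_{t\le\tau}\|g_t\|^2.$$
We have $0\le\ell_{tj}\le\eta$ and $\sum_t\ell_{tj}\le1$. Therefore $\sum_t\|g_t\|^2\le m\eta+m/N\le2m\eta$. For $\|y\|\le1$, the right side above is thus at most $2m\sqrt\eta$.

If $\tau=N$, take $y=0$. Otherwise some buyer $j$ has spent more than $(1-\eta)B_j$, and we take $y$ to be the $j$-th unit vector. In both cases,
$$\sum_{t\le\tau}y^t\cdot g_t\ge1-\frac\tau N-\eta-2m\sqrt\eta\ge1-\frac\tau N-3m\sqrt\eta.$$

Substitute this into (5), and use $Z\ge\alpha A$ and (3):
$$\mathbb E[U]\ge\alpha A-\varepsilon^2Z-5mZ\sqrt\eta-2\sqrt\theta\,U^*\ge\alpha A_0-7\varepsilon^2Z-2\varepsilon^3U^*.$$
Since $Z\le2U^*/\varepsilon$, this gives (4). ∎

## 5 Optimal Truthful Mechanisms for Large Markets

By Lemmas 1 and 3, the positive parts of Theorems 1 and 2 follow from the next two lemmas.

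### 5.1 A $(1-1/e)$-Good Offer

Let $\alpha=1-1/e$ and $p=\max_jp_j$. The sponsor is a buyer who attains this maximum. If $p=0$ or $c>\alpha p$, there is no hire. Otherwise, let
$$x(c)=1+\ln(1-c/p),\qquad h(c)=\frac{\alpha p-c}{p-c}.$$
With probability $h(c)$, a buyer maximizing $u_j-\lambda_jc$ hires the seller at price $c$. With probability $x(c)-h(c)$, the sponsor hires him at price $p$.

**Lemma 4.** *This is a $(1-1/e)$-good offer.*

*Proof.* On $[0,\alpha p]$, the function $x$ decreases from $1$ to $0$. The function
$$(p-c)\big(x(c)-h(c)\big)=(p-c)\,x(c)-(\alpha p-c)$$
has derivative $-x(c)$ and vanishes at $c=\alpha p$. So it equals $\int_c^{\alpha p}x$. This shows that $h\le x$ and that (2) holds, so the offer is well defined and truthful in expectation.

The sponsor has positive surplus at price $c$. Hence so does the buyer who hires at cost, and both prices obey Definition 1.

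Now fix a buyer $j$. If $c\ge\alpha p_j$, then (1) is trivial. Otherwise, note that $h(c)=1-(1-\alpha)\frac p{p-c}$ is nondecreasing in $p$, and $p\ge p_j$. The hire at cost therefore contributes expected surplus at least
$$h(c)\,(u_j-\lambda_jc)\ge\frac{\alpha p_j-c}{p_j-c}\cdot\lambda_j(p_j-c)=\alpha u_j-\lambda_jc.\qquad∎$$

### 5.2 A $(1-e^{-1/k})$-Good Posted Price

Let $\alpha=1-e^{-1/k}$. For each distinct positive value among $u_1,\dots,u_m$, choose as its *representative* a buyer with that value and the smallest shadow price. Select each representative with probability $1/k$, and select nobody with the remaining probability.

If $j$ is selected, she posts the price $P=p_j(1-e^{-\xi/k})$, where $\xi$ is uniform on $[0,1]$. She hires the seller if $c\le P$.

**Lemma 5.** *This is a $(1-e^{-1/k})$-good offer.*

*Proof.* Given $j$, the price has density $k/(p_j-t)$ on $[0,\alpha p_j]$. If $c\le\alpha p_j$, representative $j$ contributes expected surplus
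$$\frac1k\int_c^{\alpha p_j}\lambda_j(p_j-t)\,\frac{k}{p_j-t}\,dt=\alpha u_j-\lambda_jc.$$
All contributions are nonnegative, so (1) holds for every representative. It then holds for every buyer with the same value and a larger shadow price. It is trivial for buyers with value zero. ∎

## 6 Impossibility Results: Why These Ratios Cannot Be Improved

**Proof Outline.** We draw costs at random from $k$ widely separated scales, one for each buyer. The optimum earns the same amount from every scale. A posted price can extract substantial surplus from only one scale, and a deterministic truthful mechanism confronts each seller with a posted price.

**The Hardness Instance.** Let $\alpha=1-e^{-1/k}$ and $L>1$. Let $\sigma\in[0,\alpha]$ be a random variable with
$$\Pr[\sigma\le s]=\frac{1-\alpha}{1-s}\qquad(0\le s\le\alpha).$$
Its mean is $\alpha+(1-\alpha)\ln(1-\alpha)=\alpha-(1-\alpha)/k$. Put $\mu_L=\mathbb E[\max\{\sigma,1/L\}]$ and $Q=\sum_{j=1}^kL^j$.

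Each seller independently has *type* $j\in\{1,\dots,k\}$ with probability $q_j=L^j/Q$. A seller of type $j$ has cost $L^j\max\{\sigma,1/L\}$, with a fresh copy of $\sigma$. Buyer $j\le k$ values every seller at $u_j=L^{-j}$ and has budget
$$B_j=(1+1/L)\,n\,q_jL^j\mu_L.$$
Any further buyers have value $0$ and budget $1/2$. All costs are at least $1$, so these buyers never hire, and we ignore them.

Let $\lambda_j=L^{-2j}$ and $\kappa=\frac1Q\big(1-\alpha+\frac1{L-1}\big)$.

**Lemma 6.** *For every price $t\ge0$ and buyer $j$, we have $\Pr[c_i\le t]\,(u_j-\lambda_jt)\le\kappa$.*

*Proof.* We have $u_j-\lambda_jt=u_j(1-t/L^j)$, so we may assume $t<L^j$. Sellers of type above $j$ cost more than $t$. Hence
$$\Pr[c_i\le t]\le\sum_{r<j}q_r+q_j\,\frac{1-\alpha}{1-t/L^j}.$$
Multiply by $u_j(1-t/L^j)$, and use $q_ru_j=L^{r-j}/Q$. ∎

**Lemma 7.** *On this instance, every universally truthful mechanism has expected utility at most $n\kappa+\sum_j\lambda_jB_j$. If $k=1$, the same holds for every truthful-in-expectation mechanism.*

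*Proof.* By budget feasibility, the utility is at most $\sum_j\lambda_jB_j$ plus the total surplus. It suffices to bound each seller's expected surplus by $\kappa$.

Fix the coins and the costs of all sellers other than $i$. By truthfulness, all bids at which $i$ is hired receive the same payment $t$. By individual rationality, he is hired only if $c_i\le t$. His expected surplus is therefore at most $\Pr[c_i\le t]\cdot\max\{0,\max_j(u_j-\lambda_jt)\}\le\kappa$.

Now let $k=1$ and let the mechanism be truthful in expectation. Fix the other costs. The hiring probability $x$ is nonincreasing, and the expected payment is at least Myerson's. Write $x(c)=\int_0^1\mathbf 1[x(c)>s]\,ds$. Each indicator is a threshold rule, and Myerson's payment is the corresponding average of threshold payments. Only one buyer can hire, so the expected surplus is at most an average of the surpluses of posted prices. Lemma 6 applies to each of them. ∎

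**Proof of the impossibility parts of Theorems 1 and 2.** Fix $L$ and let $n\to\infty$. By the law of large numbers, with probability tending to one, each buyer $j\le k$ can afford all sellers of type $j$, and this assignment has utility $(1-o(1))\,nk/Q$. Since $u_{\max}$ is fixed, the market is then $\theta$-large for any given $\theta>0$.

We have $\lambda_jB_j=(1+1/L)\,n\mu_L/Q$. By Lemma 7, the ratio in large markets is at most
$$\frac1k\Big(1-\alpha+\frac1{L-1}\Big)+\Big(1+\frac1L\Big)\mu_L.$$
As $L\to\infty$, this tends to $\frac{1-\alpha}k+\alpha-\frac{1-\alpha}k=\alpha$. This completes Theorem 2. The case $k=1$, which recovers the bound of [AGN14], completes Theorem 1. ∎

## 7 Conclusion

With several budgets, universal truthfulness costs a factor linear in the number of buyers, even in large markets. Truthfulness in expectation removes this loss, because the buyer who receives a seller need not be the one who pays his rent. In large additive markets it recovers the single-buyer optimum $1-1/e$. For subadditive utilities it gives a constant ratio, provided that no single hire nearly exhausts a budget.

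We leave three questions open. Can the threshold on $\theta$ in Theorem 1 be made independent of $m$? Can Theorem 3 be achieved with polynomially many demand queries? What is possible when the buyers are also strategic?

## A Subadditive Utility Functions

We now prove Theorem 3. A random sample gives each buyer a reference value, which classifies the other sellers as large or small for her. We design one mechanism for each class. Each mechanism selects a set of sellers, has sponsors pay their rents, and reassigns the selected sellers optimally at cost.

### A.1 Preliminaries

Fix $\delta\in(0,1)$, and number the buyers so that $B_1\ge\dots\ge B_m$. Buyer $j$ ranks the sellers by decreasing $F_j(\{i\})$, with ties broken by index. Seller $i$ is *affordable* for $j$ if $c_i\le(1-\delta)B_j$.

Put each seller in a sample $T$ independently with probability $1/2$. For $j=1,\dots,m$ in turn, the *anchor* of buyer $j$ is her top-ranked seller in $T$ who is affordable for her and is not an earlier buyer's anchor. Let $\beta_j$ be her utility for the anchor alone, with $\beta_j=0$ if she has no anchor.

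A seller $i\notin T$ is *large* for $j$ if she has no anchor or ranks $i$ above it. Otherwise he is *small* for $j$. His *sponsor* is the first buyer for whom he is large, if there is one. These notions depend only on $T$ and the bids in $T$.

Let $D_j$ be the set of sellers outside $T$ who are sponsored by $j$ and affordable for $j$. Let $D=\bigcup_jD_j$.

**Lemma 8.**

- *(a) A seller outside $T$ who is both large and affordable for some buyer belongs to $D$.*
- *(b) $\mathbb E|D_j|\le1$ for every $j$.*
- *(c) $\mathbb E\sum_j\beta_j\le2\,\mathbb E[\mathrm{OPT}(D)]$.*

*Proof.* For (a), the seller's sponsor comes no later than that buyer, so her budget is at least as large.

For (b) and (c), reveal membership in $T$ gradually. In her turn, buyer $j$ scans the unrevealed sellers who are affordable for her, in rank order. She reveals each one and stops at the first member of $T$.

We claim that she reveals exactly $D_j$ and her anchor. By induction, the sellers revealed earlier are the previous anchors and $D_1,\dots,D_{j-1}$. So the member of $T$ she finds is her anchor. The sellers she passes are those outside $T\cup D_1\cup\dots\cup D_{j-1}$ who are large and affordable for her. A seller affordable for $j$ is affordable for all earlier buyers, so he lies outside $D_1\cup\dots\cup D_{j-1}$ exactly when he has no earlier sponsor. The sellers she passes therefore form $D_j$.

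Each revelation is a fresh fair coin, which gives (b). The first seller she scans, if there is one, is worth at least $\beta_j$ to her. Given the past, he belongs to $D_j$ with probability $1/2$. Giving him to $j$ whenever this happens is a feasible assignment within $D$, which gives (c). ∎

We also need to smooth the utility functions. Such a factor-two approximation appears in [ABL+26]; we prove the form we use.

**Lemma 9.** *For every monotone subadditive $F$ with $F(\emptyset)=0$, there is a monotone $G$ with $F\le G\le2F$ and the following property. For every set $X$, the marginals $\Delta_i=G(X)-G(X\setminus\{i\})$, $i\in X$, satisfy*
$$\Delta_i\le F(\{i\})\qquad\text{and}\qquad\sum_{i\in X}\Delta_i\le G(X).$$

*Proof.* Let $f_X(q)$ be the expected value of $F$ on a random subset of $X$ that contains each element independently with probability $q$. Define
$$G(X)=\max_{q\in[1/2,1]}f_X(q)/q.$$
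Then $G$ is monotone and $F\le G\le2F$.

Subadditivity gives $2f_X(1/2)\ge f_X(1)$, so some maximizer $q$ is less than $1$. The derivative of $f_X(q)/q$ at that point is at most zero. Thus $f_X'(q)\le f_X(q)/q=G(X)$.

Using the same $q$ for $X\setminus\{i\}$ gives
$$\Delta_i\le\frac{f_X(q)-f_{X\setminus\{i\}}(q)}q.$$
The right side is the expected marginal value of $i$ to the random subset of $X\setminus\{i\}$. It is at most $F(\{i\})$, and its sum over $i\in X$ is $f_X'(q)$. ∎

### A.2 The Mechanism for Large Sellers

Let $h=1/(1+\ln(1/\delta))$. For each buyer $j$, define
$$x_j(c)=h\Big(1+\ln\frac{B_j-c}{\delta B_j}\Big)\qquad\text{for }c\le(1-\delta)B_j,$$
and $x_j(c)=0$ for larger $c$. On the first range, $x_j$ decreases from $1$ to $h$ and satisfies
$$\int_c^\infty x_j(t)\,dt=(B_j-c)\big(x_j(c)-h\big).$$
Indeed, both sides have derivative $-x_j(c)$ and vanish at $c=(1-\delta)B_j$. So (2) holds with $p=B_j$, and Myerson's payment is $hc+(x_j(c)-h)B_j$.

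For each sample $T$, fix an assignment attaining $\mathrm{OPT}(D)$, and let $R\subseteq D$ be the set of sellers it uses. With expectations taken over $T$, define
$$w_{ij}=\mathbb E\big[\mathbf 1_{i\in D_j}\big(x_j(c_i)-h+h\,\mathbf 1_{i\notin R}\big)\big],$$
$$\pi_{ij}=\mathbb E\big[\mathbf 1_{i\in D_j}\big((x_j(c_i)-h)B_j+h\,c_i\mathbf 1_{i\notin R}\big)\big].$$

The sets $D_j$ are disjoint, so $\sum_jw_{ij}\le1$. By Lemma 8(b), $\sum_iw_{ij}\le1$. The bipartite matching polytope is integral, so some random matching contains each pair $(i,j)$ with probability exactly $w_{ij}$.

> **Mechanism Large.** Perform one of the following, each with probability $1/2$.
>
> 1. Draw $T$. With probability $h$, implement the assignment attaining $\mathrm{OPT}(D)$ and pay each hired seller his bid. Otherwise hire nobody.
> 2. Draw the random matching. For each matched pair $(i,j)$, buyer $j$ hires $i$ at price $\pi_{ij}/w_{ij}$.

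**Lemma 10.** *Mechanism Large is individually rational, budget feasible and truthful in expectation. Its expected utility $U_1$ is at least $\frac h2\,\mathbb E[\mathrm{OPT}(D)]$.*

*Proof.* Branch 1 is feasible and gives the utility bound. In branch 2, each buyer hires at most one seller. The price is a weighted average of $c_i$ and $B_j$, where $c_i\le B_j$.

Adding the two branches, seller $i$ is hired with probability
$$\tfrac12\sum_j\mathbb E\big[\mathbf 1_{i\in D_j}\,x_j(c_i)\big],$$
and his expected payment is
$$\tfrac12\sum_j\mathbb E\big[\mathbf 1_{i\in D_j}\big(hc_i+(x_j(c_i)-h)B_j\big)\big].$$
Given $T\not\ni i$, his sponsor does not depend on his bid. So he faces a fixed mixture of the rules $x_j$ with their Myerson payments, which is truthful in expectation. ∎

### A.3 The Mechanism for Small Sellers

Draw $T$. Let $N_j$ be the set of sellers outside $T$ who are small for $j$, except that $N_j=\emptyset$ if $\beta_j=0$. Let $G_j$ be obtained from $F_j$ by Lemma 9. Using a fixed tie-breaking order, choose disjoint sets $W_j\subseteq N_j$ that maximize
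$$\Phi=\sum_{j:\,\beta_j>0}\frac{B_j}2\ln\big(\beta_j+G_j(W_j)\big)-\sum_jc(W_j).$$
Let $W=\bigcup_jW_j$.

For $i\in\bigcup_jN_j$, let $\Phi_i^+$ be the maximum of $\Phi$ over choices that include $i$, computed with $c_i=0$. Let $\Phi_i^-$ be the maximum over choices that omit $i$, and put $t_i=\Phi_i^+-\Phi_i^-$. This threshold does not depend on $c_i$. Seller $i$ belongs to $W$ if $c_i<t_i$ and does not if $c_i>t_i$.

**Lemma 11.** *For each buyer $j$, we have $\sum_{i\in W_j}t_i\le B_j/2$.*

*Proof.* Let $\gamma=G_j(W_j)$, and let $\Delta_i$ be the marginals of $G_j$ on $W_j$. Compare the chosen sets with the same sets after removing $i\in W_j$. This gives
$$t_i\le\frac{B_j}2\ln\frac{\beta_j+\gamma}{\beta_j+\gamma-\Delta_i}\le\frac{B_j}2\cdot\frac{\Delta_i}{\beta_j+\gamma-\Delta_i}.$$
If $\gamma=0$, all these bounds are zero. Otherwise, $\Delta_i\le F_j(\{i\})\le\beta_j$, so the last denominator is at least $\gamma$. The claim follows from $\sum_i\Delta_i\le\gamma$. ∎

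Fix an assignment attaining $\mathrm{OPT}(W)$, and let $R'\subseteq W$ be the set of sellers it uses.

> **Mechanism Small.** After computing $W$, perform one of the following, each with probability $1/3$.
>
> 1. Each buyer $j$ hires every $i\in W_j$ at price $2t_i-c_i$.
> 2. Implement the assignment attaining $\mathrm{OPT}(W)$, paying each hired seller his bid.
> 3. Each buyer $j$ hires every $i\in W_j\setminus R'$ at his bid.

**Lemma 12.** *Mechanism Small is individually rational, budget feasible and truthful in expectation. Its expected utility $U_2$ is at least $\frac13\,\mathbb E\big[\mathrm{OPT}(W)+\sum_jF_j(W_j)\big]$.*

*Proof.* Every $i\in W$ has $0\le c_i\le t_i$, which gives individual rationality. Branch 2 is feasible by definition, and branches 1 and 3 are feasible by Lemma 11.

A seller in $W$ is hired in branch 1 and in exactly one of branches 2 and 3. So he is hired with probability $2/3$, and his expected payment is $\frac23t_i$. Given $T$, this is equivalent for him to being offered the price $t_i$ with probability $2/3$, which is truthful. Branches 1 and 2 give the utility bound. ∎

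### A.4 Approximation Ratio

**Lemma 13.** $\mathrm{OPT}_\delta\le56\,(1+\ln(1/\delta))\,U_1+89\,U_2$.

*Proof.* Let $O_1,\dots,O_m$ attain $\mathrm{OPT}_\delta$. The sets $O_j\cap T$ and $O_j\setminus T$ have the same distribution. By subadditivity, $\mathbb E[F_j(O_j\setminus T)]\ge F_j(O_j)/2$.

By Lemma 8(a), the members of $O_j\setminus T$ who are large for $j$ lie in $D$. Let $L_j$ consist of the members of $O_j\setminus T$ who are small for $j$ and not in $W$. Then
$$F_j(O_j\setminus T)\le F_j(O_j\cap D)+F_j(O_j\cap W)+F_j(L_j).$$
Summed over $j$, the first two terms are at most $\mathrm{OPT}(D)$ and $\mathrm{OPT}(W)$.

If $\beta_j=0$, then $F_j(L_j)=0$ by subadditivity. Otherwise $L_j\subseteq N_j\setminus W$, and adding $L_j$ to $W_j$ cannot increase $\Phi$. Hence
$$\frac{B_j}2\ln\frac{\beta_j+G_j(W_j\cup L_j)}{\beta_j+G_j(W_j)}\le c(L_j)\le B_j.$$
Since $F_j\le G_j\le2F_j$, in both cases
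$$F_j(L_j)\le(e^2-1)\beta_j+2e^2F_j(W_j).$$

Sum over $j$, take expectations, and apply Lemma 8(c):
$$\frac{\mathrm{OPT}_\delta}2\le(2e^2-1)\,\mathbb E[\mathrm{OPT}(D)]+2e^2\,\mathbb E\Big[\mathrm{OPT}(W)+\sum_jF_j(W_j)\Big].$$
By Lemmas 10 and 12,
$$\mathrm{OPT}_\delta\le\frac{8e^2-4}h\,U_1+12e^2\,U_2.$$
Finally, $8e^2-4<56$ and $12e^2<89$. ∎

Run Large and Small with probabilities proportional to $56(1+\ln(1/\delta))$ and $89$. By Lemma 13, this achieves the guarantee stated in Theorem 3.

### A.5 Impossibility Result: The Dependence on $\delta$ Is Necessary

**Lemma 14.** *Let $1\le K\le m$ be an integer with $4^{-K}\ge\delta$. No truthful-in-expectation mechanism has ratio above $8/(3K)$ against $\mathrm{OPT}_\delta$, even with one seller.*

*Proof.* For $j\le K$, buyer $j$ has budget $B_j=1-4^{-j}$ and value $L^{-j}$, where $L$ is large. Any other buyers have budget $1/2$ and value $0$.

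Consider the costs $c^{(j)}=1-d_j$, where $d_j=2\cdot4^{-j}$ and $j\le K$. We have $c^{(j)}\le(1-\delta)B_j$, and $c^{(j)}$ exceeds the budgets of buyers $1,\dots,j-1$. So at this cost $\mathrm{OPT}_\delta=L^{-j}$. A mechanism with ratio $\alpha$ must then let buyer $j$ hire with probability at least $a=\alpha-1/L$. We may assume $a>0$.

At cost $c^{(j)}$, let $x_j$ be the total hiring probability, and write the seller's expected profit as $d_jy_j$, where $y_j\ge0$. A hire by buyer $j$ gives him profit at most $d_j/2$, and any other hire gives him at most $d_j$. Therefore
$$x_j\ge y_j+a/2.$$

For $j\ge2$, a seller of cost $c^{(j-1)}$ could bid $c^{(j)}$. Since $d_{j-1}=4d_j$, truthfulness gives $4d_jy_{j-1}\ge d_jy_j+3d_jx_j$. Combining the two inequalities,
$$y_{j-1}\ge y_j+3a/8.$$

It follows that $1\ge x_1\ge\frac{3a}8(K-1)+\frac a2\ge\frac{3aK}8$. Letting $L\to\infty$ proves the lemma. ∎

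**Proof of Theorem 3.** Section A.4 gives the stated guarantee. The better of that mechanism and the one in Section 2 has ratio $\Omega(1/\min\{m,1+\log(1/\delta)\})$.

For $\delta\le1/4$, Lemma 14 with $K=\min\{m,\lfloor\log_4(1/\delta)\rfloor\}$ gives the matching bound. For larger $\delta$, the claimed ratio is a constant and there is nothing more to prove.

For universally truthful mechanisms, Section 2 gives ratio $\Omega(1/m)$. In the instance of Section 6 with $k=m$, costs stay bounded while budgets grow with $n$. So $\mathrm{OPT}_\delta=\mathrm{OPT}$ for large $n$, and the ratio is at most $1-e^{-1/m}\le1/m$. ∎
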